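\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\ProofEnd}{\hfill$\square$\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Nonproper Busemann Functions\\[1ex]
in Dimension Three and on Manifolds with\\[1ex]
2-Positive Curvature Operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4ex}

In 1972, Cheeger and Gromoll showed that on a complete noncompact manifold with nonnegative sectional curvature, the supremum of the Busemann functions of the rays from a point is proper and bounded below [ChGl]. This is the first step in their proof of the Soul Theorem. We will work with the Busemann function of a point,
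$$
b_p(x)=\lim_{R\to\infty}\big(R-d(x,\partial B_p(R))\big),
$$
which dominates the Busemann function of every ray from $p$.

Shen raised the question of whether $b_p$ is still proper when only the Ricci curvature is nonnegative, and he proved that it is under Euclidean volume growth [Sh1, Sh2]. Sormani proved properness under linear volume growth [So1]. Her almost rigidity and sublinear diameter growth theorems are statements about the resulting compact level sets [So2]. Pan and Wei later gave counterexamples in dimensions $n\ge4$ [PaWe]. These are universal covers of manifolds with positive Ricci curvature and infinite fundamental group, and no such manifolds exist in dimension three [ScYa]. To our knowledge, the three dimensional case has remained open. In this paper we settle it.

\begin{theorem}\label{Three}
There is a complete metric of positive Ricci curvature on $\RR^3$ such that, for every point $p$,
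\begin{equation}\label{MinusOne}
\liminf_{x\to\infty}\frac{b_p(x)}{d(p,x)}=-1.
\end{equation}
In particular $b_p$ is not bounded below, and none of its level sets is compact.
\end{theorem}

On every manifold $|b_p(x)|\le d(p,x)$, so (\ref{MinusOne}) is the worst possible behavior. Under nonnegative sectional curvature the same ratio tends to $+1$.

Theorem~\ref{Three} is a special case of the next theorem, which holds in all dimensions $n\ge 3$ and under a far stronger curvature condition. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the curvature operator. An {\em asymptotic cone} of $M$ is a pointed Gromov-Hausdorff limit of $(L_i^{-1}M,p)$ with $L_i\to\infty$.

\begin{theorem}\label{Main}
Let $n\ge3$, let $\theta\in(0,1]$, and let $\omega(t)>0$ be a nondecreasing function tending to infinity. There are two complete metrics on $\RR^n$, each of which has the following properties.
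\begin{itemize}
\item[(i)] $\lambda_1+\theta\lambda_2>0$ everywhere.
\item[(ii)] The sectional curvatures at $x$ are at least $-o\big(d(p,x)^{-2}\big)$.
\item[(iii)] If $X\subset\RR^2$ is any closed unbounded convex set and $o$ is any point of its boundary in $\RR^2$, then $(X,o)$ is an asymptotic cone.
\item[(iv)] For every $p$, (\ref{MinusOne}) holds and no level set of $b_p$ is compact.
\end{itemize}
For all large $t$, the first metric satisfies
$$
\Vol(B_p(t))\le\omega(t)\,t^2, \leqno{\rm(A)}
$$
and the second satisfies
$$
\Vol(B_p(t))\ge t^n/\omega(t). \leqno{\rm(B)}
$$
\end{theorem}

Condition (i) cannot be strengthened to $\theta=0$, since the sectional curvature would then be positive. For $\theta=1$ it says that the curvature operator is 2-positive, which on a closed manifold forces the topology of a spherical space form [BoWi]. If $v,e_1,e_2$ are orthonormal, then
$$
\sec(v,e_1)+\sec(v,e_2)\ge\lambda_1+\lambda_2 .
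$$
So our metrics have positive $k$th Ricci curvature, in the sense of [Sh1], for all $2\le k\le n-1$. Among these intermediate conditions, only $k=1$ implies properness.

Part (ii) may be compared with Kasue's work [Ka], where $b_p$ is proper if $\sec\ge-k(d(p,\cdot))$ with $k$ nonincreasing and $\int tk(t)\,dt<\infty$. By (B), the volume hypothesis in Shen's theorem cannot be relaxed by any factor tending to zero. By (A), the properness theorem of [So1] does not extend to any rate of growth faster than quadratic. Our construction says nothing about volume growth which is at most quadratic.

The sets in (iii) include the line $(\RR,0)$ and the half line with an interior base point, $([-1,\infty),0)$. The latter is one of the one dimensional cones considered in [Ye], and it is responsible for (iv). It means that $M$ has a long thin dead end, along which one travels away from $p$ while also travelling away from infinity.

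A convex hypersurface of Euclidean space can have such a dead end at one scale. Beyond that scale it lies in a thin cone, and convexity does not let it widen again. Our manifolds are made of infinitely many convex hypersurfaces, joined by necks in which the cone is slowly reopened. The reopening produces one small negative eigenvalue of the curvature operator, while all the other eigenvalues stay definitely positive. Slow deformation of the cross section of an end is a known device, used by Perelman [Pe], Sormani [So1], and Colding and Naber [CoNa]. Limit spaces whose base point is not a pole were first found by Menguy [Me].

In Section 1 we describe a class of rotational hypersurfaces lying over a surface, and estimate their distances and curvature. In Section 2 we construct the neck [Lemma~\ref{Neck}] and use it to insert a prescribed convex polygon far out in the end [Lemma~\ref{Stage}]. In Section 3 we repeat this infinitely often and prove the theorems.

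The standard comparison geometry that we use is in [Pet].

\section{Rotational Hypersurfaces over a Surface}

\subsection{Models and their Distances}

Fix $n\ge3$ and $\theta\in(0,1]$.

\begin{definition}\label{Model}{\em
A {\em model} consists of a Riemannian surface $(\Sigma,h)$, smooth functions $f>0$ and $w\ge0$ on $\Sigma$, and a connected component $\Omega$ of $\{w\le f\}$, such that
\begin{itemize}
\item[(a)] $\Hess f<0$ and $\Hess w\ge0$;
\item[(b)] $h$ is flat in a neighborhood of the support of $w$;
\item[(c)] $\Omega$ is noncompact and is complete in its length metric $d_\Omega$.
\end{itemize}
The {\em manifold of the model} is
$$
M=\{(x,y)\in\Omega\times\RR^{n-1}:\ |y|^2=f(x)\,(f(x)-w(x))\},
$$
with the metric induced from $\Sigma\times\RR^{n-1}$.}
\end{definition}

Only a neighborhood of $\Omega$ matters, and we shrink $\Sigma$ when convenient.

The function $f-w$ is strictly concave. A critical point at which it vanished would be an isolated point of $\Omega$, so there is none. Thus $\Omega$ has smooth convex boundary, its shortest paths are geodesics of $\Sigma$, and $M$ is a smooth complete $n$-manifold. By concavity, a geodesic of $\Sigma$ with both endpoints in $\Omega$ lies in $\Omega$.

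\begin{lemma}\label{Dist}
Let $z,z'\in M$ lie over $x,x'\in\Omega$, and let $c$ be a shortest path in $\Omega$ from $x$ to $x'$. Then
$$
d_\Omega(x,x')\le d(z,z')\le d_\Omega(x,x')+6\max_c f.
$$
\end{lemma}

\Proof The projection to $\Omega$ does not increase lengths, which gives the first inequality.

Along $c$ the function $q=\sqrt{f(f-w)}$ is the geometric mean of two nonnegative concave functions. So it is concave, with values in $[0,\max_cf]$, and its total variation is at most $2\max_cf$. For a suitable unit vector $e$, the curve $(c,qe)$ starts at $z$, lies in $M$, and ends over $x'$. Its length is at most $d_\Omega(x,x')+2\max_cf$. The fiber over $x'$ is a point or a round $(n-2)$-sphere of radius at most $f(x')$. As $n\ge3$, its diameter is at most $\pi f(x')$.
\ProofEnd

\subsection{The Curvature of a Model}

\begin{lemma}\label{Flat}
If $h$ is flat near $x\in\Omega$, then $M$ has positive curvature operator at the points over $x$.
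\end{lemma}

\Proof Near these points $M$ is the zero set of $G=|y|^2/f-f+w$ in Euclidean space. The Hessian of $G$ in the direction $(\xi,\eta)$ is
$$
\frac2f\Big|\eta-\frac{df(\xi)}{f}\,y\Big|^2
-\Big(1+\frac{|y|^2}{f^2}\Big)\Hess f(\xi,\xi)+\Hess w(\xi,\xi),
$$
which is positive for $(\xi,\eta)\ne0$. So the second fundamental form is definite, and the Gauss equation gives the lemma.
\ProofEnd

At every other point of $\Omega$, condition (b) shows that $w$ vanishes nearby. Let $K$ denote the Gauss curvature of $h$.

\begin{lemma}\label{Curved}
Suppose $w=0$ near $x\in\Omega$, and that for some $\mu>0$ we have, at $x$,
$$
|\nabla f|\le1,\qquad \Hess f\le-4\mu f\,h,\qquad 2\mu f^2\le1 .
$$
Then at the points over $x$,
$$
\lambda_1\ge-|K|\qquad\textrm{and}\qquad\lambda_2\ge\mu .
$$
\end{lemma}

\Proof Here $M=\{|y|=f\}$ is the warped product $\tilde h+f^2g_{S^{n-2}}$, where $\tilde h=h+df^2$. Put $W=1+|\nabla f|^2\le2$. For the graph metric $\tilde h$ we have
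$$
\widetilde{\Hess}f=\frac{\Hess f}{W},\qquad
1-|\tilde\nabla f|^2=\frac1W,\qquad
\tilde K=\frac KW+\frac{\det\Hess f}{W^2}.
$$
Choose a $\tilde h$-orthonormal basis $e_1,e_2$ which diagonalizes $\widetilde{\Hess}f$, and an orthonormal basis $\{v_\alpha\}$ of the fiber. The curvature operator of a warped product is then diagonal, with eigenvalues
$$
\tilde K\ \textrm{ on } e_1\wedge e_2,\qquad
-\frac{\widetilde{\Hess}f(e_i,e_i)}{f}\ \textrm{ on } e_i\wedge v_\alpha,\qquad
\frac1{Wf^2}\ \textrm{ on } v_\alpha\wedge v_\beta .
$$
Since $\det\Hess f>0$, the first is at least $-|K|$. Since $\tilde h\le Wh$, those of the second kind are at least $4\mu/W^2\ge\mu$. Those of the third kind are at least $\mu$ as well.
\ProofEnd

\section{Changing the End of a Model}

\subsection{Standard Ends and Polygons}

Fix a smooth convex function $\chi$ on $\RR$ with $\chi(v)=0$ for $v\ge0$ and $\chi(v)=-v-1$ for $v\le-2$. Then
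\begin{equation}\label{Chi}
-1\le\chi'\le0,\qquad \max\{0,-v-1\}\le\chi(v)\le\max\{0,-v\}.
\end{equation}
We write $(r,\varphi)$ for polar coordinates in the plane.

\begin{definition}\label{End}{\em
Let $0<\gamma\le a$ and $a+\gamma<\pi/2$. A model has a {\em standard end of type $(a,\gamma)$} if $\Sigma$ contains a flat truncated sector
$$
E=\{r\ge r_0,\ |\varphi|\le a+\gamma\},
$$
the set $\Omega\setminus E$ is bounded, $\Omega$ contains the axis $\varphi=0$ of $E$, and on $E$
$$
w=\chi\big(r\sin(a-\varphi)\big)+\chi\big(r\sin(a+\varphi)\big),
\qquad 2\le f\le r\sin\gamma-2 .
$$}
\end{definition}

By (\ref{Chi}), $w>f$ on the two straight sides of $E$, so $\Omega$ does not meet them. The segment $\{r\cos\varphi=r_0\}$ meets $\Omega$ in an interval, which we call the {\em cross cut}. It divides $\Omega$ into a compact {\em inner part} and a convex planar {\em outer part}.

\begin{definition}{\em
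An {\em admissible polygon} is a closed unbounded convex polygon $P\subset\RR^2$ with nonempty interior and finitely many edges, which has a vertex at $0$, and whose two unbounded edges are not parallel.}
\end{definition}

\begin{lemma}\label{Dense}
There is a sequence of admissible polygons $P_1,P_2,\dots$ such that every pointed set $(X,o)$ as in Theorem~\ref{Main}(iii) is, after a rigid motion, the local Hausdorff limit of a subsequence of $(P_j,0)$.
\end{lemma}

\Proof Consider the sets
$$
\mathrm{conv}\{0,q_1,\dots,q_k\}+\RR_{\ge0}v_1+\RR_{\ge0}v_2,
$$
where the $q_i$ and $v_i$ are rational points of the open upper half plane and $v_1,v_2$ are independent. They are admissible polygons. List them in a sequence in which each occurs infinitely often.

Given $(X,o)$, we may assume $o=0$ and that $X$ lies in the closed upper half plane. There is a unit vector $v$ with $X+\RR_{\ge0}v\subset X$. Take the $q_i$ close to a fine net in a large bounded part of $X$, and then take $v_1$ and $v_2$ sufficiently close to $v$. The resulting polygons converge to $X$.
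\ProofEnd

Fix such a sequence, and rotate each $P_j$ so that near $0$ it is the sector $|\varphi|\le a_j'$. Let $2a_{j+1}$ be the angle between its unbounded edges, and put $a_1=\pi/4$.

Each edge of $P_j$ lies in the zero set of an affine function with unit gradient which is nonnegative on $P_j$. For a bounded edge, the linear part of this function is positive on every nonzero direction in the recession cone of $P_j$. So we may choose a strictly decreasing sequence $\gamma_j>0$ with
\begin{equation}\label{Gamma}
\gamma_j\le a_j,\qquad \max\{a_j,a_j'\}+2\gamma_j<\pi/2,
\end{equation}
such that these linear parts remain positive on all directions within angle $\gamma_{j+1}$ of that cone.

\subsection{The Neck}

For $0<\gamma<\pi/2$, let
$$
F_\gamma(r,\varphi)=\sqrt{r\cos(\varphi-\gamma)}+\sqrt{r\cos(\varphi+\gamma)},
\qquad |\varphi|<\pi/2-\gamma .
$$
This is the sum of the square roots of two independent linear functions, so it is strictly concave. It is homogeneous of degree $1/2$.

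The next lemma changes the opening angle of a sector from $2a$ to $2a'$. The constant $c_0$ does not depend on $\delta$, and this is what will give $\lambda_1+\theta\lambda_2>0$.

\begin{lemma}\label{Neck}
Let $a,a',\gamma>0$ with $\max\{a,a'\}+2\gamma<\pi/2$. There are constants $c_0\in(0,1]$ and $C_0$, depending only on $a,a',\gamma$, with the following property. For each $\delta>0$ there are a number $T>1$, and a metric $h$ and a function $\psi$ on $\{r>0,\ |\varphi|\le a+\gamma\}$, such that:
\begin{itemize}
\item[(i)] $h=dr^2+r^2d\varphi^2$ for $r\le1$ and in a neighborhood of $\{|\varphi|\ge a\}$, and $\psi=\varphi$ for $r\le1$.
\item[(ii)] For $r\ge T$, $(r,\psi)$ are Euclidean polar coordinates with $|\psi|\le a'+\gamma$, and $\psi=\varphi\pm(a'-a)$ when $\pm\varphi\ge a$.
\item[(iii)] $|\nabla r|=1$, the curves $\varphi=const$ are parametrized by $r$ with unit speed, and $|K|\le\delta/r^2$.
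\item[(iv)] If $\Phi$ is either $1+F_\gamma(r,\psi)$ or $F_\gamma(r,\psi)+T^{-1}r\cos\psi$, then
$$
|\nabla\Phi|\le C_0,\qquad \Hess\Phi\le-\frac{c_0}{r^2}\,\Phi\,h
\qquad\textrm{for }1\le r\le T.
$$
\end{itemize}
\end{lemma}

\Proof Choose an odd increasing diffeomorphism
$$
\psi_1:[-a-\gamma,a+\gamma]\to[-a'-\gamma,a'+\gamma]
$$
with $\psi_1(\varphi)=\varphi+a'-a$ near $[a,a+\gamma]$. Choose a smooth function $\zeta:\RR\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. With $s=\log r$, define
$$
\sigma=\zeta\Big(\frac{s}{\log T}\Big),\qquad
\psi=(1-\sigma)\varphi+\sigma\psi_1(\varphi),\qquad
h=dr^2+r^2\psi_\varphi^2\,d\varphi^2 .
$$
Then (i) and (ii) hold. In this proof, $c$ and $C$ denote positive constants independent of $T\ge e$. The function $\psi_\varphi$ is bounded above and below, and $|\sigma_s|+|\sigma_{ss}|\le C/\log T$. Since
$$
K=-\frac{(r\psi_\varphi)_{rr}}{r\psi_\varphi}
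=-\frac{(\sigma_s+\sigma_{ss})(\psi_1'-1)}{r^2\psi_\varphi},
$$
(iii) holds for large $T$.

To prove (iv), fix $r_*\in[1,T]$. Let $h_*$ and $\Phi_*$ be obtained by replacing $\sigma$ with the constant $\sigma(r_*)$. Then $h_*$ is a Euclidean sector of half angle at most $\max\{a,a'\}+\gamma<\pi/2-\gamma$, and $\Phi_*$ is $F_\gamma$ plus an affine function on this sector. By homogeneity and compactness,
$$
\Hess_{h_*}\Phi_*\le-c\,r^{-3/2}h_* .
$$
Along $r=r_*$ we have $h=h_*$ and $\Phi=\Phi_*$. In the coordinates $(s,\varphi)$, the differences between their Christoffel symbols, and between the first and second derivatives of $\Phi$ and $\Phi_*$, all carry a factor $\sigma_s$ or $\sigma_{ss}$. The nonconstant terms of $\Phi$ have size at most $C\sqrt r$, because $T^{-1}r\le\sqrt r$. Thus along $r=r_*$,
$$
|\nabla\Phi|\le Cr^{-1/2},\qquad
|\Hess_h\Phi-\Hess_{h_*}\Phi_*|\le\frac{C}{\log T}\,r^{-3/2}.
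$$
For large $T$ we get $\Hess\Phi\le-(c/2)r^{-3/2}h$. As $\Phi\le3\sqrt r$, this proves (iv).
\ProofEnd

\subsection{The Inductive Step}\label{Step}

We now construct a sequence of models with manifolds $M_0,M_1,\dots$. There are two versions, (A) and (B), one for each metric in Theorem~\ref{Main}.

Stage $j$ involves two radii, $r_1$ and $R=R_j$, which may be very large. We call a constant {\em fixed} if it does not depend on the radii chosen at any stage. It may depend on $j$, $n$, $\theta$, the polygons and the $\gamma_i$. All fixed constants can therefore be determined before any radius is chosen.

\medskip
\noindent{\bf The initial model.}
Let $\Sigma$ be the flat sector $|\varphi|<\pi/2-\gamma_1$, let $\varepsilon=(\sin\gamma_1)/4$, and put
$$
w=\chi\big(r\sin(a_1-\varphi)-2\big)+\chi\big(r\sin(a_1+\varphi)-2\big).
$$
Let $f=\varepsilon F_{\gamma_1}$ in case (A), and $f=\varepsilon(F_{\gamma_1}+r\cos\varphi)$ in case (B). On the boundary of $\Sigma$,
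$$
w\ge r\sin\gamma_1+1>\varepsilon(1+2r)\ge f .
$$
So the convex set $\Omega=\{w\le f\}$ is complete, and we have a model. In polar coordinates centered at $(2/\sin a_1,0)$, it has a standard end of type $(a_1,\gamma_1)$. Fix $p\in M_0$, lying over $x_0\in\Omega$.

\medskip
\noindent{\bf The inductive hypothesis.}
Before stage $j$, the model has a standard end $E$ of type $(a_j,\gamma_j)$, with inner part $D_{j-1}$. We are also given a radius $\rho_{j-1}\ge r_0$ such that $B_p(\rho_{j-1})$ contains the part of $M_{j-1}$ over $D_{j-1}$. Furthermore:
\begin{itemize}
\item[(A)] $f\ge c\sqrt r$ on $E$ for some $c>0$, and $f\le H_j-1$ for $r_0\le r\le2\rho_{j-1}+1$, where $H_j$ is fixed.
\item[(B)] $f\ge\beta_jr$ on $E$, where $\beta_j>0$ is fixed.
\end{itemize}
This holds for $j=1$, with a fixed $\rho_0$.

\medskip
\noindent{\bf The parameters.}
Write $a=a_j$, $a'=a_j'$, $\gamma=\gamma_j$ and $P=P_j$. Apply Lemma~\ref{Neck} with
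\begin{equation}\label{Delta}
\delta=\theta c_0/(8j),
\end{equation}
to obtain a fixed $T$. Let $\Phi$ be the first function in Lemma~\ref{Neck}(iv) in case (A), and the second in case (B). We regard $\Phi$ as a function of a radius and an angle.

Let $\Lambda$ be a large fixed constant and $\kappa_*$ a small fixed constant, to be specified in Lemma~\ref{Stage}. We require at once that
$$
C_0\kappa_*\le1,\qquad 24\kappa_*\le\sin\gamma_{j+1},\qquad
\textrm{and in case (B), }\ 7\kappa_*\le\beta_j .
$$
In case (A), let $r_1=2\rho_{j-1}$ and $\kappa=H_j/R$. In case (B), let $r_1$ be any number with $r_1\ge2\rho_{j-1}$, and let $\kappa=\kappa_*$. The radius $R$ is chosen last, and it is taken as large as the arguments below require. In particular $\kappa\le\kappa_*$.

Since $F_\gamma\le2\sqrt r$, for $r\ge R/2$ we have
\begin{equation}\label{Size}
\kappa R\,\Phi(r/R,\cdot)\le6\kappa r,
\qquad\textrm{and in case (A),}\quad
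\kappa R\,\Phi(r/R,\cdot)\le4H_j\sqrt{r/R}.
\end{equation}

We will alter the model only where $r\ge r_1$. A path from $x_0$ must enter $E$ through the arc $r=r_0$, so the ball $B_p(r_1/2)$ will not be changed.

\medskip
\noindent{\bf Step 1: changing $f$.}
Let $f_1=\kappa R\,\Phi(r/R,\varphi)$, a strictly concave function on $E$. For large $R$,
\begin{equation}\label{Switch}
\begin{array}{ll}
f_1\ge2&\textrm{for }r\ge r_1,\\
f_1\ge f+1&\textrm{for }r_1\le r\le r_1+1,\\
f_1\le f-1&\textrm{for }r\ge R/2 .
\end{array}
\end{equation}
Indeed, the first two lines hold because $f_1\ge H_j\ge 3$ in case (A), and because $f_1\ge\kappa_*\sqrt R\,F_\gamma$ in case (B). The third follows from (\ref{Size}) and the lower bound on $f$ in the inductive hypothesis.

On $r\ge r_1$, replace $f$ by the smoothed minimum
$$
f-\chi(f_1-f-1).
$$
By (\ref{Switch}), this equals $f$ for $r\le r_1+1$ and equals $f_1$ for $r\ge R/2$. By (\ref{Chi}), it lies between $1$ and $\min\{f,f_1\}$. Its Hessian is at most $(1+\chi')\Hess f-\chi'\,\Hess f_1$, which is negative definite.

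\medskip
\noindent{\bf Step 2: changing the angle.}
On $r\ge R$, replace the flat metric by the metric of Lemma~\ref{Neck} dilated by the factor $R$. Set $f=\kappa R\,\Phi(r/R,\psi)$ there, and leave $w$ unchanged as a function of $(r,\varphi)$. We call the region $R\le r\le TR$ the {\em neck}.

The function $f$ is still strictly concave. The function $w$ vanishes for $|\varphi|\le a$, and the metric near $\{|\varphi|\ge a\}$ has not changed. So (a) and (b) of Definition~\ref{Model} persist. By (\ref{Size}), we still have $w>f$ on the sides of the sector. For $r\ge TR$ the surface is flat, with polar coordinates $(r,\psi)$, and
$$
w=\chi\big(r\sin(a'-\psi)\big)+\chi\big(r\sin(a'+\psi)\big).
$$

\medskip
\noindent{\bf Step 3: inserting the polygon.}
Let $L=L_j=\Lambda R$. In the plane with polar coordinates $(r,\psi)$, write the dilated polygon as
$$
LP=\{\ell_1\ge0,\dots,\ell_m\ge0\},
$$
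with one affine function of unit gradient for each edge. Here $\ell_1$ and $\ell_2$ are $r\sin(a'\mp\psi)$. If $\Lambda$ is large, the others are positive for $r\le2TR$. On $r\ge TR$, redefine
$$
w=\chi(\ell_1)+\dots+\chi(\ell_m).
$$
This is smooth and convex. It agrees with the old $w$ for $r\le2TR$, and it is nowhere smaller. We have obtained a new model, whose manifold is $M_j$.

\medskip
\noindent{\bf The new end.}
Let $(r',\varphi')$ be polar coordinates in which the lines through the unbounded edges of $LP$ bound the sector $|\varphi'|\le a_{j+1}$. Put
$$
E'=\{r'\ge\Lambda'R,\ |\varphi'|\le a_{j+1}+\gamma_{j+1}\}.
$$
By the choice of $\gamma_{j+1}<\gamma$, and by scaling, there is a fixed $\Lambda'$ with the following properties. The set $E'$ lies in $\{r>TR,\ |\psi|<a'+\gamma\}$. The $\ell_i$ of the bounded edges are positive on $E'$. Finally, $r'/2\le r\le2r'$ whenever $r'\ge\Lambda'R$.

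At points with $r'\ge\Lambda'R$, (\ref{Size}) gives
$$
f\le12\kappa r'\le\tfrac12\,r'\sin\gamma_{j+1}.
$$
If such a point is outside $E'$, then $w\ge r'\sin\gamma_{j+1}-1>f$, because $\gamma_{j+1}\le a_{j+1}$. So for large $R$, $E'$ is a standard end of type $(a_{j+1},\gamma_{j+1})$.

By (\ref{Reach}) below, we can choose $\rho_j$ to be a fixed multiple of $R$ so that
\begin{equation}\label{Rho}
\rho_j\ge\Lambda'R,\qquad \rho_j\ge10jL,
\end{equation}
and $B_p(\rho_j)$ contains the part of $M_j$ over the new inner part $D_j$.

In case (A), $f\ge c\sqrt{r'}$ on $E'$. For $r'\le2\rho_j+1$, the ratio $r/R$ is bounded by a fixed constant, so (\ref{Size}) provides a fixed $H_{j+1}$. In case (B),
$$
f\ge\kappa_*T^{-1}r\cos\psi\ge\beta_{j+1}r'
$$
on $E'$, with $\beta_{j+1}$ fixed. Thus the inductive hypothesis holds for $j+1$.

\medskip
In the next lemma, $r$ is the radial coordinate of Steps 1 to 3, extended by $0$ to the rest of $\Omega$.

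\begin{lemma}\label{Stage}
The fixed constants $\Lambda$ and $\kappa_*$ can be chosen so that the following hold for all large $R$.
\begin{itemize}
\item[(i)] If $z\in M_j$ lies over a point with radial coordinate $r$, then
\begin{equation}\label{Reach}
d(p,z)\le20(r+R).
\end{equation}
\item[(ii)] Over the neck,
$$
\lambda_1+\theta\lambda_2>0\qquad\textrm{and}\qquad
\lambda_1\ge-\frac{200}{j\,d(p,z)^2}.
$$
Over the rest of the altered region, the curvature operator is positive.
\item[(iii)] There is a map from $B_p(jL)\subset M_j$ to $LP$ which sends $p$ to $0$, changes distances by at most $L/j$, and has image $(L/j)$-dense in $LP\cap B_0(jL)$.
\end{itemize}
\end{lemma}

\Proof (i) For large $R$, every $x\in\Omega$ satisfies
\begin{equation}\label{Basic}
f(x)\le R+6\kappa r,\qquad r-R\le d_\Omega(x_0,x)\le2r+R .
\end{equation}
The bound on $f$ follows from (\ref{Size}) when $r\ge R/2$. It follows from $f\le r$ on the rest of $E$, and from compactness on $D_{j-1}$. The lower bound on the distance holds because $|\nabla r|=1$.

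For the upper bound, recall that $d_\Omega(x_0,\cdot)\le\rho_{j-1}\le R/2$ on $D_{j-1}$. A point of the outer part with $r\le R$ is joined to the center of the cross cut by a straight segment of length at most $r+r_0$.

A point of the neck with $|\varphi|>a$ is joined to $(r,\pm a)$ by a chord in the flat region, of length at most $\gamma r\le r$. From any point of the neck with $|\varphi|\le a$, the radial segment down to $r=R$ lies in $\{w=0\}$.

Finally, the formulas for $f$ and $w$ on $r\ge TR$ make sense on the entire flat sector $|\psi|\le a'+\gamma$. There they define a convex set
$$
\Omega^*=\{w\le f\}\supset LP,
$$
which coincides with $\Omega$ for $r\ge TR$. So a point with $r\ge TR$ can be moved radially to $r=TR$ within $\Omega$. Adding up these lengths proves (\ref{Basic}).

A shortest path from $x_0$ to $x$ therefore stays where the radial coordinate is at most $2r+2R$. Since $6\kappa\le1$, we have $f\le2r+3R$ on this path. Lemma~\ref{Dist} now gives (\ref{Reach}).

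\medskip
(ii) Lemma~\ref{Flat} covers all points near which $h$ is flat. The remaining points of the altered region lie in the neck, and $w$ vanishes near them. There $f\le r$ by (\ref{Size}), while Lemma~\ref{Neck} and scaling give
$$
|\nabla f|\le C_0\kappa\le1,\qquad
\Hess f\le-\frac{c_0}{r^2}f\,h,\qquad |K|\le\frac\delta{r^2}.
$$
Apply Lemma~\ref{Curved} with $\mu=c_0/(4r^2)$. By (\ref{Delta}),
$$
\lambda_1\ge-\frac{\theta c_0}{8j\,r^2},\qquad\lambda_2\ge\frac{c_0}{4r^2}.
$$
Both claims follow, since $d(p,z)\le40r$ on the neck.

\medskip
(iii) Here $C$ denotes a fixed constant which is independent of $\Lambda$ and $\kappa_*$. Let $I=\Omega\cap\{r\le TR\}$. By (\ref{Basic}), its diameter is at most $6TR$. For $x,x'\in\Omega\setminus I$, viewed as points of $\Omega^*$, we claim that
\begin{equation}\label{Planar}
|x-x'|-2TR\le d_\Omega(x,x')\le|x-x'|+6TR .
\end{equation}
A path which avoids $I$ is a planar path. A path which meets $I$ has length at least $(|x|-TR)+(|x'|-TR)$. This proves the first inequality. For the second, take the straight segment in $\Omega^*$ and replace its portion in $\{r\le TR\}$ by a path in $\Omega$ of length at most $6TR$.

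On $\Omega\setminus I$, (\ref{Chi}) and $w\le f$ give $\ell_i\ge-f-1$ for all $i$. For a polygon, the distance to $LP$ is at most $C\max_i(-\ell_i)_+$, with $C$ depending only on $P$. So each $x\in\Omega\setminus I$ is within $C(f(x)+1)$ of $LP$.

Send the points of $M_j$ over $I$ to $0$. Send a point over $x\notin I$ to the point of $LP$ nearest to $x$. Every point of $LP$ with $r>TR$ is in the image. By (\ref{Basic}), $f\le R+24\kappa jL$ within distance $3jL$ of $x_0$. By Lemma~\ref{Dist} and (\ref{Planar}), our map changes distances in $B_p(jL)$ by at most
$$
C(TR+\kappa jL)\le C\,(T/\Lambda+j\kappa_*)\,L .
$$
Choose $\Lambda$ and $\kappa_*$ so that the right side is less than $L/(10j)$. Since $LP$ is convex, the density statement follows as well.
\ProofEnd

\section{Asymptotic Cones, Volume Growth and Busemann Functions}

\subsection{The Limit Manifold}

We may assume that $\rho_j$ increases to infinity. The stages after the $j$th do not change $B_p(\rho_j)$ or the inner part $D_j$. So the models stabilize on bounded sets, and their limit is a model with domain $\Omega=\bigcup D_j$. Its manifold $M$ is complete.

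By Lemma~\ref{Flat}, $M_0$ has positive curvature operator. By Lemma~\ref{Stage}(ii) and induction, each $M_j$ satisfies $\lambda_1+\theta\lambda_2>0$, and so does $M$. In particular all these manifolds have positive Ricci curvature. Since every sectional curvature is at least $\lambda_1$, the same lemma gives Theorem~\ref{Main}(ii).

By (\ref{Rho}), the ball $B_p(jL_j)$ and its distances are the same in $M$ as in $M_j$. Suppose a subsequence of the polygons $(P_j,0)$ converges to $(X,o)$. By Lemma~\ref{Stage}(iii), the corresponding subsequence of $(L_j^{-1}M,p)$ also converges to $(X,o)$. Together with Lemma~\ref{Dense}, this proves Theorem~\ref{Main}(iii).

\begin{lemma}\label{Top}
$M$ is diffeomorphic to $\RR^n$.
\end{lemma}

\Proof Each $D_j$ is a compact connected surface with convex boundary. If it were not simply connected, a shortest noncontractible loop in it would be a closed geodesic. This is impossible because $f$ is strictly concave. So $D_j$ is a disc.

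The cross cut which bounds $D_j$ divides $D_{j+1}$ into $D_j$ and a second disc, and the next cross cut lies in the boundary of that second disc. Thus $\Omega$ is a disc followed by an infinite chain of rectangles. It is therefore diffeomorphic to the closed half plane $\{x_2\ge0\}$.

Both $f(f-w)$ and $x_2$ are defining functions for $\partial\Omega$, so their ratio is smooth and positive. After multiplying $y$ by a smooth positive function, $M$ becomes $\{|y|^2=x_2\}$. This is parametrized by $(x_1,y)\in\RR^n$.
\ProofEnd

\subsection{The Volume Growth}

We still have the freedom to enlarge the radii, and we now use it. Let $V(t)=\Vol(B_p(t))$ in $M$.

\begin{lemma}\label{Small}
In case {\rm(A)}, the radii can be chosen so that $V(t)\le\omega(t)\,t^2$ for all large $t$.
\end{lemma}

\Proof We show that there are fixed constants $N_j$ such that
\begin{equation}\label{Quad}
V(t)\le N_j\,t^2\qquad\textrm{for }\rho_{j-1}\le t\le\rho_j .
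\end{equation}
We may assume $\rho_0\ge1$.

First let $\rho_{j-1}\le t\le R_j/2$, and use the coordinates of stage $j$. A point of $B_p(t)$ which does not lie over $D_{j-1}$ lies over the outer part, with $r\le t+r_0\le2t\le R_j$. The set of points of the outer part with $r\le2t$ is planar and convex. On it $f\le3H_j$, by the inductive hypothesis when $r\le r_1$, and because $f\le f_1$ when $r\ge r_1$.

Cover this convex set by at most $Ct^2$ pieces of diameter at most $1$. By Lemma~\ref{Dist}, the part of $M$ over each piece has diameter at most $20H_j$. By Bishop's inequality, its volume is at most $C(n)H_j^n$. Hence
$$
V(t)\le V(\rho_{j-1})+C(n)H_j^n\,t^2 .
$$
Next let $R_j/2\le t\le\rho_j$. The Bishop-Gromov inequality gives
$$
V(t)\le(2\rho_j/R_j)^n\,V(R_j/2),
$$
and the ratio $\rho_j/R_j$ is fixed. Since $V(\rho_0)$ is fixed, (\ref{Quad}) follows by induction.

The constant $N_j$ is known before $R_{j-1}$ is chosen. For $j\ge2$, take $R_{j-1}$ so large that $\omega(\rho_{j-1})\ge N_j$.
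\ProofEnd

\begin{lemma}\label{Large}
In case {\rm(B)}, the radii can be chosen so that $V(t)\ge t^n/\omega(t)$ for all large $t$.
\end{lemma}

\Proof Consider $M_j$. Over the sector $|\varphi'|\le a_{j+1}$ of its standard end, it is the hypersurface $|y|=f$, and $f\ge\beta_{j+1}r'$. For large $s$, the part with $r'\le s$ therefore has volume at least $c(n)\,a_{j+1}\beta_{j+1}^{n-2}s^n$. By (\ref{Reach}), it lies in $B_p(50s)$.

So there is a fixed $v_j>0$ such that $\Vol(B_p(t))\ge v_jt^n$ in $M_j$ for all large $t$. By the Bishop-Gromov inequality, this holds for every $t>0$.

At stage $j$, choose $t_j\ge\max\{\rho_{j-1},t_{j-1}+1\}$ with $\omega(t_j)\ge1/v_j$, where $t_0=0$, and take $r_1=2t_j$. Then the stages after the $j$th do not change $B_p(t_{j+1})$. For $t_j\le t\le t_{j+1}$ we obtain
$$
V(t)\ge v_jt^n\ge t^n/\omega(t).
$$
\ProofEnd

\subsection{The Busemann Function}

\begin{lemma}\label{Buse}
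If $([-1,\infty),0)$ is an asymptotic cone of a complete manifold, then (\ref{MinusOne}) holds at every point $p$.
\end{lemma}

\Proof Let $R'>R>d(p,x)$. A path from $x$ to $\partial B_p(R')$ crosses $\partial B_p(R)$ and then travels at least $R'-R$ further. So $R-d(x,\partial B_p(R))$ is nonincreasing in $R$. By the triangle inequality it is at least $-d(p,x)$. Thus
\begin{equation}\label{Mono}
-d(p,x)\le b_p(x)\le R-d(x,\partial B_p(R))\qquad\textrm{for all }R>d(p,x).
\end{equation}

Asymptotic cones do not depend on the base point. So there are $L_i\to\infty$ such that $(L_i^{-1}M,p)$ converges to $([-1,\infty),0)$. Choose points $x_i$ converging to $-1$. Then $d(p,x_i)=(1+o(1))L_i$.

The only point of the limit space at distance $2$ from $0$ is the point $2$. So the entire sphere $\partial B_p(2L_i)$ converges to that point, and
$$
d(x_i,\partial B_p(2L_i))=(3+o(1))L_i .
$$
Taking $R=2L_i$ in (\ref{Mono}) gives $b_p(x_i)/d(p,x_i)\to-1$.
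\ProofEnd

\noindent{\bf Proof of Theorems~\ref{Three} and~\ref{Main}:}
Parts (i), (ii) and (iii) of Theorem~\ref{Main} were proven in Section 3.1. The manifold is $\RR^n$ by Lemma~\ref{Top}, and the volume bounds are Lemmas~\ref{Small} and~\ref{Large}.

The half line $[-1,\infty)\times\{0\}$ is a closed unbounded convex subset of $\RR^2$ with the origin in its boundary. So (iii) and Lemma~\ref{Buse} give (\ref{MinusOne}).

Now $b_p$ tends to $+\infty$ along any ray from $p$, and to $-\infty$ along the points $x_i$. The complement of a coordinate ball in $\RR^n$ is connected, so $b_p$ takes every real value on it. Hence no level set is compact, which completes (iv). Theorem~\ref{Three} is the case $n=3$.
\ProofEnd

\begin{remark}{\em
The line is also an asymptotic cone of $M$, although $M$ has only one end and does not split. Consequently, for every $N>1$ there are arbitrarily large $t$ and two points of $\partial B_p(t)$ which cannot be joined within $B_p(Nt)\setminus B_p(t/N)$. Indeed, under a Gromov-Hausdorff approximation to $\RR$, a path in this annulus must stay on one side of $0$. So even in dimension three, positive Ricci curvature gives no uniform connectedness of large annuli.}
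\end{remark}

\end{document}
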